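\documentclass[oneside,reqno]{amsart}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lu}{\operatorname{lu}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\CR}{\operatorname{CR}}

\begin{document}

\title{Subquadratic and logarithmic bounds on Boolean Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a family of sets with no copy of the Boolean lattice $B_d$ has Lubell function $O(d^2\ln\ln d/\ln d)$. It follows that the $t$-color Boolean Ramsey number of $B_d$ is $O(td^2\ln\ln d/\ln d)$ for all $t$, which improves the quadratic bounds of Cox and Stolee and of Axenovich and Winter. For colorings of comparable pairs, we find the Boolean Ramsey number of every partially-ordered graph of bounded height up to a constant factor, and we find the asymptotic value for diamonds and for a cup against a cap of the same size.
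\end{abstract}

\maketitle

\section{Introduction}

A Tur\'an problem in the Boolean lattice asks how large a family of sets can be if it avoids a given poset. The corresponding Ramsey problem asks how many such families are needed to cover the lattice. Cox and Stolee~\cite{CS} connected the two and extended the second to colorings of chains. We improve their upper bounds for colorings of sets and for colorings of pairs.

Let $B_N$ be the lattice of subsets of $\{1,\dots,N\}$. A \emph{copy} of a poset $P$ is the image of an injection $f$ such that $x\leq y$ implies $f(x)\leq f(y)$. The copy is \emph{induced} if the converse also holds, and a family with no copy of $P$ is \emph{$P$-free}. A $k$-uniform \emph{pograph} is a poset together with a set of $k$-element chains, called edges. The \emph{Boolean Ramsey number} $\BR^k(G_1,\dots,G_t)$ is the least $N$ such that, for every $t$-coloring of the $k$-element chains of $B_N$, some $G_i$ has a copy whose edges all have color $i$. Replacing $B_N$ by a chain of $N$ elements gives the \emph{chain Ramsey number} $\CR^k(G_1,\dots,G_t)$. We write $\BR_t^k(G)$ and $\CR^k_t(G)$ when every $G_i$ is $G$. For $k=1$, every element of the poset is an edge.

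The central 1-uniform problem is to estimate $\BR^1_t(B_d)$. Cox and Stolee proved $td\leq\BR_t^1(B_d)\leq 2td^2$, using a Tur\'an-type result of Gr\'osz, Methuku and Tompkins~\cite{GMT}. For two colors, Axenovich and Walzer~\cite{AWa} gave the upper bound $d^2+2d$ and Lu and Thompson~\cite{LT} gave $d^2-d+2$, both for induced copies. Axenovich and Winter~\cite{AWi} then showed that $\BR^1_2(B_d)\leq0.96d^2$ for large $d$. For induced copies, Gajdzica, Hodor and Micek~\cite{GHM} recently proved a lower bound of order $(d/\ln d)^{3/2}$. In Section~\ref{sec:1unif} we prove our main result, that $\BR_t^1(B_d)=O(td^2\ln\ln d/\ln d)$ uniformly in $t$. The same saving holds in the Tur\'an problem.

In the 2-uniform case, Cox and Stolee showed that $\BR^2_t(G)\geq\lg\CR^2_t(G)$. They found this to be tight up to a constant for matchings, cups, caps and, with two colors, diamonds, and they asked for which pographs it is. Further bounds for colorings of chains are due to Katona, Mao, Ozeki and Wang~\cite{KMOW}. In Section~\ref{sec:2unif} we show that bounded height is enough, and we determine the leading constants for cups and caps and for diamonds. Section~\ref{sec:future} describes what our arguments leave undecided.

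\subsection{Notation and Common Posets}

We write $[n]=\{1,\dots,n\}$ and $\lg=\log_2$. For $A\subseteq A'$, the \emph{interval} $[A,A']$ consists of the sets between $A$ and $A'$, and its \emph{dimension} is $|A'\setminus A|$. The \emph{height} of a poset or pograph is the size of its largest chain. The \emph{degeneracy} of a graph is the largest minimum degree of a subgraph. We use three 2-uniform pographs.
\begin{itemize}
\item The \emph{cup} $\vee_r$ has one vertex joined to $r$ incomparable vertices above it.
\item The \emph{cap} $\wedge_r$ has one vertex joined to $r$ incomparable vertices below it.
\item The \emph{diamond} $\diamondsuit_r$ has vertices $x<y_i<z$ and edges $xy_i$ and $y_iz$ for $i\in[r]$, where the $y_i$ are incomparable.
\end{itemize}

\section{1-Uniform Boolean Ramsey Numbers}\label{sec:1unif}

The \emph{Lubell function} of $\F\subseteq B_N$ is $\lu_N(\F)=\sum_{F\in\F}\binom{N}{|F|}^{-1}$, the sum of the densities of $\F$ in the levels of $B_N$.

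\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\geq3$ and all $N$, every $B_d$-free family $\F\subseteq B_N$ satisfies
\[
\lu_N(\F)\leq C\,\frac{d^2\ln\ln d}{\ln d}.
\]
\end{theorem}

The Lubell functions of the color classes of $B_N$ add up to $N+1$, and $|\F|\leq\lu_N(\F)\binom{N}{\lfloor N/2\rfloor}$. As in~\cite{CS}, this gives Ramsey and Tur\'an bounds at once.

\begin{cor}\label{cor:main}
For all $t\geq1$ and $d\geq 3$,
\[
\BR^1_t(B_d)\leq Ct\,\frac{d^2\ln\ln d}{\ln d}.
\]
Moreover, a $B_d$-free family in $B_N$ has at most $C\frac{d^2\ln\ln d}{\ln d}\binom{N}{\lfloor N/2\rfloor}$ members.
\end{cor}

The standard embedding~\cite{KT,AWa} places the levels of $B_d$ in a stack of intervals, each of dimension about $d$. We instead fit many levels into each interval of dimension $O(d)$. Every $X\subseteq[d]$ receives its own chain through the interval. Neighboring sets receive nearly the same chain, which preserves the order, while distant sets receive very different chains, which makes the map injective. Each $X$ then waits for the first place on its chain, after the places of its subsets, where $\F$ has many members. The main work is to bound the total waiting time along every chain of $B_d$.

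A $B_d$-free family has fewer than $2^d$ members on any chain, so $\lu_N(\F)<2^d$. By increasing $C$, we may therefore assume for the rest of this section that $d$ is sufficiently large. Fix $\F\subseteq B_N$ and set
\[
n=30d,\qquad K=\left\lfloor\frac{\ln n}{50}\right\rfloor,\qquad\omega=\frac2K,\qquad L=\left\lfloor\frac K{24}\right\rfloor,\qquad q=\lceil e^{d/\ln d}\rceil,\qquad p_b=\frac13+(4b-3)\omega.
\]
Note that $p_1-\omega=1/3$ and $p_L+3\omega\leq2/3$.

A \emph{slab} is an interval $[A,A']$ of dimension $n$. A \emph{schedule} for it is a vector $\theta\in[0,1]^{A'\setminus A}$, and we put $S_\theta(p)=A\cup\{i:\theta_i<p\}$. For $b\in[L]$, define the \emph{narrow} and \emph{wide windows}
\[
I_b(\theta)=[S_\theta(p_b),S_\theta(p_b+\omega)],\qquad J_b(\theta)=[S_\theta(p_b-\omega),S_\theta(p_b+2\omega)].
\]
Let $g_b(\theta)$ be $1$ if $|\F\cap I_b(\theta)|\geq q$ and $0$ otherwise, and let $G=\sum_{b=1}^Lg_b$. The \emph{weight} of the slab is
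\[
w=\sum_{b=1}^L\Pr[S_\theta(p_b+\omega/2)\in\F],
\]
where $\theta$ is uniformly random.

We begin by finding a few slabs that carry nearly all of the Lubell function. Cutting a random chain at stopping points is in the spirit of the partition method of Griggs and Li~\cite{GL}.

\begin{prop}\label{prop:slabs}
If $\F$ is $B_d$-free, then there are slabs $[A_1,A_1'],\dots,[A_M,A_M']$ with $M\leq d$ and $A_j'\subseteq A_{j+1}$ whose total weight is at least $L(\lu_N(\F)/n-3)$.
\end{prop}

\begin{proof}
If $N<2n$, take $M=0$. Otherwise let $m=\lfloor N/n\rfloor-1$. Choose a full chain of $B_N$ and an offset $o\in\{0,\dots,n-1\}$ uniformly at random, and let $Z_j$ be the set of size $o+jn$ on the chain for $0\leq j\leq m$. In the slab $[Z_{j-1},Z_j]$, the set $S_\theta(p)$ is a uniformly random set of size $o+(j-1)n+\beta$, where $\beta$ is binomial with parameters $n$ and $p$. For fixed $\beta$, as $o$ and $j$ vary, these sizes run once through all but at most $2n$ of the levels. Thus the expected total weight of the $m$ slabs is at least $L(\lu_N(\F)-2n)/n$.

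Set $j_0=0$. For as long as possible, let $j_r$ be the least $j>j_{r-1}$ such that $[Z_{j_{r-1}},Z_j]$ has more than $2^d$ members of $\F$, and let $j_M$ be the last index found. Then $M\leq d$. Indeed, $d+1$ of these intervals, each with its top removed, would have room for the $d+1$ levels of $B_d$ in order.

We keep the slabs $[Z_{j_r-1},Z_{j_r}]$ for $r\in[M]$. The others lie in the \emph{stretches} $[Z_{j_{r-1}},Z_{j_r-1}]$ and $[Z_{j_M},Z_m]$, each of which has at most $2^d$ members of $\F$. Condition on $o$, on the indices $j_r$, and on the endpoints of the stretches. Enlarging an interval cannot lose members, so the values of the indices impose conditions on these endpoints only. Hence the chain is still uniformly random within each stretch.

Consider a stretch of dimension $h\geq n$ and one of its slabs. Given its size, $S_\theta(p)$ is uniform on its level of the stretch. This level is at distance at least $7d$ from both ends unless the slab is the first or last one and $\beta\notin[7d,23d]$. For $p\in[1/3,2/3]$, Hoeffding's inequality gives $\Pr[\beta\notin[7d,23d]]\leq2e^{-3d/5}$. Since $\binom h{7d}\geq(4h/n)^{7d}$, the expected total weight in the stretch is at most
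\[
L\left(\frac hn\,2^d\binom h{7d}^{-1}+4e^{-3d/5}\right)\leq\frac1{d+1}.
\]
There are at most $d+1$ stretches, so the slabs we keep have expected total weight at least $L(\lu_N(\F)/n-2)-1$.
\end{proof}

Next we show that, once some coordinates of a schedule are fixed, the windows of a slab behave almost independently. We need some Fourier analysis. Let $z$ be a random subset of a finite set $U$ that contains each element independently with probability $p$. The functions
\[
\chi_S(z)=\prod_{i\in S}\frac{\mathbf 1_{i\in z}-p}{\sqrt{p(1-p)}},\qquad S\subseteq U,
\]
form an orthonormal basis. We write $v^{\leq m}$ for the part of the expansion of $v$ with $|S|\leq m$, and say that $v$ has \emph{degree} at most $m$ if $v=v^{\leq m}$.

\begin{theorem}[Hypercontractivity; see {\cite[Chapter 10]{OD}}]\label{thm:hyper}
If $p\in[1/3,2/3]$ and $v$ has degree at most $m$, then $\|v\|_4\leq3^m\|v\|_2$.
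\end{theorem}

Applying H\"older's inequality to $\|v^{\leq m}\|_2^2=\E[v\cdot v^{\leq m}]$, we also get $\|v^{\leq m}\|_2\leq3^m\|v\|_{4/3}$ for every $v$. In the next proof, the passage from small influences to small low-degree weight is the argument of Kahn, Kalai and Linial~\cite{KKL}; see also~\cite{BKS}. The final step follows the usual analysis of walks on expanders~\cite{AKS}.

\begin{prop}\label{prop:regular}
For every slab $[A,A']$ of weight $w$, there are a set $U\subseteq A'\setminus A$ with $|U|\geq n/2$ and values $\theta_i$ for the coordinates outside $U$ with the following property. If the $\theta_i$ with $i\in U$ are independent and uniform, then
\[
\E\,2^{-G(\theta)}\leq e^{-(w-1)/6}.
\]
\end{prop}

\begin{proof}
\textit{Fixing coordinates.} First let all coordinates be uniform. Given $I_b(\theta)$, the set $S_\theta(p_b+\omega/2)$ is uniform in $I_b(\theta)$, and $\E[1/|I_b(\theta)|]=(1-\omega/2)^n$. The probability that this set is in $\F$ while $g_b=0$ is therefore at most $qe^{-n/K}\leq1/(2L)$. So $\E G\geq w-1/2$.

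Give a partial schedule that fixes $a$ coordinates the score $\E G-2La/n$, where the remaining coordinates are uniform. Only finitely many scores occur. Choose a partial schedule of maximum score, let $U$ be its set of unfixed coordinates, and take all expectations with respect to it from now on. Put $\mu_b=\E g_b$. Comparing with the empty partial schedule and using $0\leq G\leq L$, we get $|U|\geq n/2$ and $\sum_b\mu_b\geq w-1/2$.

\textit{Small influences.} Fix $b\in[L]$ and $i\in U$. Let $g^-$, $g^0$ and $g^+$ be the values of $g_b$ when $\theta_i$ is moved below, into and above $[p_b,p_b+\omega)$, respectively. The narrow window in the second case contains the other two, so $g^0\geq\max\{g^-,g^+\}$. Put $\delta_i=2g^0-g^--g^+$ and $\Phi(x)=\E[G\mid\theta_i=x]$.

By maximality of the score, $\int_0^1(\max\Phi-\Phi(x))\,dx\leq2L/n$. The function $\Phi$ is constant on each of the three half-open intervals of length $\omega$ that start at $p_b-\omega$, $p_b$ and $p_b+\omega$. No term of $G$ other than $g_b$ distinguishes these intervals. The first and third therefore contribute at least $\omega\E\delta_i$ to the integral, and so $\E\delta_i\leq LK/n$.

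Let $y_b=\{i\in U:\theta_i<p_b\}$ and $z_b=\{i\in U:\theta_i<p_b+\omega\}$. Define $h(z)=\E[g_b\mid z_b=z]$, and let $h_i$ be $h$ minus its average over coordinate $i$. Then $h_i$ consists of the Fourier terms of $h$ with $i\in S$. Adding or removing $i$ changes $h$ by at most $\E[\delta_i\mid z_b\setminus\{i\}]$. Hence $|h_i|\leq1$ and $\E|h_i|\leq LK/n$, which gives $\|h_i\|_{4/3}^2\leq(LK/n)^{3/2}$. It follows that
\[
\|h^{\leq2K}-\mu_b\|_2^2\leq\sum_{i\in U}\|h_i^{\leq2K}\|_2^2\leq n\,3^{4K}(LK/n)^{3/2}.
\]
If $v$ has degree at most $K$, then $v^2$ has degree at most $2K$ and $\|v^2\|_2\leq9^K\|v\|_2^2$ by Theorem~\ref{thm:hyper}. We have $81^K(LK)^{3/4}n^{-1/4}\leq n^{-1/8}$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:low}
\E[g_b\,v(z_b)^2]=\E[hv^2]\geq(\mu_b-n^{-1/8})\|v\|_2^2.
\end{equation}

\textit{Combining the windows.} The sets $y_1,z_1,y_2,z_2,\dots$ form a Markov chain, and $g_b$ is a function of $(y_b,z_b)$. Put $u_{L+1}=1$ and, for $b\in[L]$,
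\[
v_b(z_b)=\E[u_{b+1}(y_{b+1})\mid z_b],\qquad u_b(y_b)=\E[2^{-g_b}v_b(z_b)\mid y_b],
\]
so that $\E u_1=\E2^{-G}$. Write $v_b=v'+v''$ with $v'=v_b^{\leq K}$. Jensen's inequality, the identity $4^{-g_b}=1-\frac34g_b$, the bound $v_b^2\geq\frac12v'^2-v''^2$ and~\eqref{eq:low} give
\[
\|u_b\|_2^2\leq\|v_b\|_2^2-\tfrac34\E[g_bv_b^2]\leq\left(1-\tfrac38(\mu_b-n^{-1/8})\right)\|v'\|_2^2+\tfrac74\|v''\|_2^2.
\]
Let $p=p_b+\omega$ and $p'=p_{b+1}=p+3\omega$. Conditioning on $z_b$ sends $\chi_S(y_{b+1})$ to $\rho^{|S|}\chi_S(z_b)$, where $\rho$ is the correlation of the events $\theta_i<p$ and $\theta_i<p'$. Explicitly,
\[
\rho^2=\frac{p(1-p')}{p'(1-p)}\leq\frac p{p'}\leq1-3\omega,
\]
so $\rho^{2K}\leq e^{-6}$. Thus $\|v'\|_2\leq\|u_{b+1}^{\leq K}\|_2$ and $\|v''\|_2^2\leq e^{-6}\|u_{b+1}-u_{b+1}^{\leq K}\|_2^2$. Since $\frac74e^{-6}<\frac58$, we conclude that
\[
\|u_b\|_2^2\leq\left(1-\tfrac38(\mu_b-n^{-1/8})\right)\|u_{b+1}\|_2^2.
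\]
Multiplying over $b$ and using $Ln^{-1/8}\leq1/2$ gives $\E2^{-G}\leq\|u_1\|_2\leq e^{-3(w-1)/16}$. This proves the claim when $w\geq1$, and the claim is trivial when $w<1$.
\end{proof}

We now assign schedules to the elements of $B_d$ by means of random projections, much as in locality-sensitive hashing~\cite{DIIM}. Set
\[
D=\lceil d/\ln^3d\rceil,\qquad s=\lfloor d/\ln^9d\rfloor.
\]
A superscript $j$ will refer to the $j$th slab.

\begin{prop}\label{prop:schedules}
Suppose that $M\leq d$ slabs have total weight at least $70d\ln\ln d$. Then there are schedules $\theta^j(X)$, for $j\in[M]$ and $X\subseteq[d]$, with the following properties.
\begin{enumerate}
\item If $|X\triangle Y|=1$, then $\|\theta^j(X)-\theta^j(Y)\|_\infty\leq\omega/(2L)$ for every $j$.
\item If $|X\triangle Y|\geq D$, then for every $j$ there is an $i$ with $\theta^j_i(X)<1/3$ and $\theta^j_i(Y)\geq2/3$.
\item Let $X_0\subset\dots\subset X_d$ be any full chain of $B_d$, let $0\leq\ell_1\leq\dots\leq\ell_M\leq d$ be any integers, and put $Y_j=X_{s\lfloor\ell_j/s\rfloor}$. Then
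\begin{enumerate}
\item fewer than $d/L$ indices $j$ satisfy $\|\theta^j(X_{\ell_j})-\theta^j(Y_j)\|_\infty>\omega/2$, and
\item $\sum_{j=1}^MG^j(\theta^j(Y_j))>2d$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:regular} to each slab, and use its fixed coordinates for every $X$. For each unfixed coordinate $i\in U^j$, put
\[
\theta_i^j(X)=2\operatorname{dist}\Big(\xi^j_i+\sum_{a\in X}\gamma^j_{i,a},\ \mathbb Z\Big),
\]
where $\xi^j_i$ is uniform on $[0,1]$, the $\gamma^j_{i,a}$ are normal with mean $0$ and variance $1/D$, and all these variables are independent. For fixed $X$, the unfixed coordinates are independent and uniform. For fixed $X$ and $Y$, the two arguments of $\operatorname{dist}$ differ by a centered normal variable of variance $|X\triangle Y|/D$. We show that each property fails with probability $o(1)$.

Property (1) holds if every $|\gamma^j_{i,a}|$ is at most $\omega/(4L)$. This fails with probability at most $2nd^2\exp(-D\omega^2/(32L^2))=o(1)$.

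For (2), a normal variable of variance at least $1$, reduced modulo $1$, has density at least $1-2\sum_{m\geq1}e^{-2\pi^2m^2}>0.99$. Modulo $1$, the argument for $X$ is uniform and independent of the $\gamma^j_{i,a}$. So each $i\in U^j$ is suitable with probability at least $0.99/9=0.11$, independently. As $|U^j|\geq15d$ and $0.89^{15}<1/5$, property (2) fails with probability at most $d(4/5)^d$.

For (3a), fix the chain and the $\ell_j$. Since $|X_{\ell_j}\triangle Y_j|\leq s$, the inequality holds for a given $j$ with probability at most
\[
2n\exp(-\omega^2D/(32s))\leq\exp(-\ln^3d),
\]
independently for different $j$. There are $d!$ chains, at most $4^d$ sequences $(\ell_j)$, and at most $2^d$ sets of indices. As $L\leq\ln d$, property (3a) fails with probability at most $8^d\,d!\exp(-d\ln^2d)=o(1)$.

For (3b), the sequence $(Y_j)$ is determined by $(\ell_j)$ and the sets $X_s,X_{2s},\dots$. There are thus at most $4^d(d/s+1)^d\leq(8\ln^9d)^d$ such sequences. For each of them, the $M$ terms of the sum are independent. By Proposition~\ref{prop:regular} and Markov's inequality, the sum is at most $2d$ with probability at most $4^d\exp(-(70d\ln\ln d-d)/6)$. Since $70/6>9$, property (3b) also fails with probability $o(1)$.
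\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\F$ is $B_d$-free and that
\[
\lu_N(\F)\geq n\left(\frac{70d\ln\ln d}{L}+3\right).
\]
The right side is $O(d^2\ln\ln d/\ln d)$, so it suffices to reach a contradiction. Take the slabs from Proposition~\ref{prop:slabs} and the schedules from Proposition~\ref{prop:schedules}.

Order the pairs $(j,b)\in[M]\times[L]$ lexicographically, and call $(j,b)$ \emph{available} for $X$ if the wide window $J^j_b(\theta^j(X))$ has at least $q$ members of $\F$. In order of increasing $|X|$, let $T(X)$ be the first pair that is available for $X$ and comes after $T(X\setminus\{a\})$ for every $a\in X$. If there is no such pair, let $T(X)=\infty$.

We claim that every $T(X)$ is finite. Otherwise $T([d])=\infty$. Let $X_d=[d]$, and let $X_{\ell-1}$ be a set of the form $X_\ell\setminus\{a\}$ that maximizes $T$. For a pair $\sigma$, let $\ell(\sigma)$ be the least $\ell$ with $T(X_\ell)\geq\sigma$. If $\sigma$ is available for $X_{\ell(\sigma)}$, then $\sigma=T(X_{\ell(\sigma)})$, so this happens for at most $d$ pairs. The finite values $T(X_\ell)$ increase strictly with $\ell$, so $\ell(\sigma)$ grows by at most $1$ from one pair to the next.

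Apply property (3) with $\ell_j=\ell(j,1)$. If $j$ is not one of the exceptional indices in (3a), then by (1), for every $b\in[L]$,
\[
\|\theta^j(X_{\ell(j,b)})-\theta^j(Y_j)\|_\infty\leq L\cdot\frac\omega{2L}+\frac\omega2=\omega.
\]
The wide window $J^j_b(\theta^j(X_{\ell(j,b)}))$ then contains the narrow window $I^j_b(\theta^j(Y_j))$. So $(j,b)$ is available for $X_{\ell(j,b)}$ whenever $g^j_b(\theta^j(Y_j))=1$. The indices that are not exceptional therefore contribute at most $d$ to the sum in (3b), and the exceptional ones contribute less than $L\cdot d/L=d$. This contradicts (3b) and proves the claim.

Now take the sets $X\subseteq[d]$ one at a time. With $(j,b)=T(X)$, let $f(X)$ be an unused member of $\F\cap J^j_b(\theta^j(X))$. To see that one exists, suppose that an earlier value $f(Y)$ lies in this window. If $Y$ was placed in another slab, then $f(Y)$ is one of the two endpoints of the $j$th slab. If $Y$ was placed in the $j$th slab, then $|X\triangle Y|<D$. Otherwise the coordinate given by (2) would belong to every set in the window of $X$ but not to $f(Y)$. So at most $(d+1)^D+2<q$ members of the window have been used.

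Finally, let $X\subset Y$ with $|Y\setminus X|=1$, so that $T(X)<T(Y)$. If they were placed in different slabs, then $f(X)\subseteq f(Y)$ because the slabs are stacked. If $T(X)=(j,b)$ and $T(Y)=(j,b')$, then $b<b'$ and (1) gives
\[
f(X)\subseteq S_{\theta^j(X)}(p_b+2\omega)\subseteq S_{\theta^j(Y)}(p_b+3\omega)\subseteq S_{\theta^j(Y)}(p_{b'}-\omega)\subseteq f(Y).
\]
Thus $f$ gives a copy of $B_d$ in $\F$, a contradiction.
\end{proof}

\section{2-Uniform Boolean Ramsey Numbers}\label{sec:2unif}

A linear extension of $B_N$ is a chain of $2^N$ elements, which is why $\lg\CR^2_t(G)\leq\BR^2_t(G)$~\cite{CS}. We first prove that this is tight up to a constant for all pographs of bounded height. The proof adapts the two-sided dependent random choice used for degenerate graphs by Kostochka and Sudakov~\cite{KS}, Fox and Sudakov~\cite{FS} and Lee~\cite{Lee}.

\begin{theorem}\label{thm:height}
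For all $t,h\geq2$ there is a constant $C'$ such that every 2-uniform pograph $G$ with $n\geq2$ vertices, degeneracy $\Delta$ and height at most $h$ satisfies
\[
\tfrac15(\Delta+\lg n)\leq\lg\CR_t^2(G)\leq\BR_t^2(G)\leq C'(\Delta+\lg n).
\]
\end{theorem}

\begin{proof}
\textit{Lower bound.} Clearly $\CR^2_t(G)\geq n$. If $\Delta\geq1$, take a subgraph of $G$ with minimum degree $\Delta$ and $v\geq2$ vertices. In a random 2-coloring of $K_R$, the expected number of monochromatic copies of it is at most $2R^v2^{-\Delta v/2}$, which is less than $1$ when $R\leq2^{\Delta/2-1}$. Hence $\Delta\leq2\lg\CR^2_t(G)+2\leq4\lg\CR_t^2(G)$.

\textit{Upper bound.} Let $m$ be the $t$-color graph Ramsey number of $K_h$. For $a\in[2m]$, let $T_a=17^{2m+1-a}(\Delta+1)$, so that
\begin{equation}\label{eq:samples}
\Delta+\sum_{a'>a}T_{a'}\leq T_a/16.
\end{equation}
Let $R=2^\rho$ be the least power of $2$ with $R^{1/8}\geq n(2t^{mT_1})^m$. Then $\rho=O_{t,h}(\Delta+\lg n)$. The lattice $B_{m(\rho+1)}$ contains disjoint \emph{layers} $U_1,\dots,U_m$ of size $R$ such that each set in $U_i$ lies below each set in $U_j$ for $i<j$.

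Fix a $t$-coloring $c$ of the comparable pairs. We will choose a color $\psi(ij)$ for each pair of layers and shrink the layers in rounds. A vertex $v\in U_i$ \emph{fits} a set $S$ of vertices from other layers if $c(uv)=\psi(ij)$ for all $j$ and all $u\in S\cap U_j$. Note that there are at most $(mR+1)^{T/16}\leq R^{T/8}$ sets of at most $T/16$ vertices.

Rounds $i=1,\dots,m-1$ go upward. At the start of each, all layers will have size at least $R^{3/4}$. In round $i$, let $(\psi(ij))_{j>i}$ be the most common value of $(c(uv_j))_{j>i}$ over $(u,v_{i+1},\dots,v_m)\in U_i\times\dots\times U_m$. Sample $T=T_i$ vertices of $U_i$ uniformly with repetition, and keep in each later layer only the vertices that fit the sample.

Let $\Pi$ be the product of the fractions kept. By convexity, $\E\Pi\geq t^{-mT}$. Call a set of at most $T/16$ vertices from later layers \emph{bad} if fewer than $R^{1/2}$ vertices of $U_i$ fit it. A bad set survives with probability at most $R^{-T/4}$, so the number $Z$ of surviving bad sets satisfies $\E Z\leq R^{-T/8}\leq t^{-mT}/2$. Choose a sample with $\Pi-Z\geq t^{-mT}/2$. Then $Z=0$, and each layer keeps at least a $t^{-mT}/2$ fraction of its vertices. By the choice of $R$, all sizes remain at least $R^{3/4}$.

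The remaining rounds go downward. For $i=m,\dots,1$, sample $T=T_{2m+1-i}$ vertices of the current $U_i$, and keep in every other layer only the vertices that fit the sample. At this moment $|U_i|\geq R^{1/2}$. This is clear for $i=m$. For $i<m$, since round $i$ the layer $U_i$ has only been required to fit the downward samples from later layers. By~\eqref{eq:samples}, these form a set of at most $T_i/16$ vertices. That set survived round $i$, so it is not bad.

A set of at most $T/16$ vertices from other layers that is fitted by fewer than $R^{1/4}$ vertices of $U_i$ now survives with probability at most $R^{-T/4}$. We can therefore choose the sample so that no such set survives.

When all rounds are over, let $S$ be a set of at most $\Delta$ remaining vertices outside $U_i$. Add to $S$ all samples taken after the downward round for $U_i$. By~\eqref{eq:samples}, at least $R^{1/4}\geq n$ vertices of $U_i$ fitted the enlarged set in that round. All of them remain in $U_i$, because they fit the later samples.

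Choose $h$ layers on which $\psi$ is constant. Assign a vertex $x$ of $G$ to the $\ell$th of these layers, where $\ell$ is the largest size of a chain with top $x$. Comparable vertices are then assigned to distinct layers in the correct order. Embed the vertices in an order in which each has at most $\Delta$ earlier neighbors. At each step, at least $n$ vertices of the assigned layer fit the images of these neighbors, so one of them is unused. This produces a monochromatic copy of $G$.
\end{proof}

For the pographs studied in~\cite{CS}, we can also find the leading constants.

\subsection{Cups and Caps}

Cox and Stolee proved that $\BR^2(\vee_r,\wedge_r)$ lies between $\lg r$ and $\lceil\log_{3/2}(2r-1)\rceil$. The correct base of the logarithm is the golden ratio $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:cups}
For $r,s\geq2$,
\[
\log_\varphi\min\{r,s\}\leq\BR^2(\vee_r,\wedge_s)\leq\log_\varphi(r+s)+O(\lg\lg(r+s)).
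\]
\end{theorem}

\begin{proof}
The Fibonacci number $\sum_j\binom{N-j}j$ lies between $\varphi^{N-1}$ and $\varphi^N$.

\textit{Lower bound.} Give a pair $x\subset y$ in $B_N$ color $1$ if $|x|+|y|\geq N$, and color $2$ otherwise. The edges of color $1$ going up from $x$ number at most $\sum_{j\leq|x|}\binom{N-|x|}j$. The edges of color $2$ going down from $y$ number at most $\sum_{j<N-|y|}\binom{|y|}j$. In both sums the $j$th term is at most $\binom{N-j}j$. So the coloring avoids both pographs when $\varphi^N<\min\{r,s\}$.

\textit{Upper bound.} Suppose that $\varphi^{N-1}/N\geq r+s-1$. Then $\binom{N-j}j\geq r+s-1$ for some $j<N/2$. Levels $j$ and $N-j$ each have $\binom Nj$ sets, and there are $\binom Nj\binom{N-j}j$ comparable pairs between them. If there were no $\vee_r$ in color $1$ and no $\wedge_s$ in color $2$, there would be at most $\binom Nj(r+s-2)$ such pairs.
\end{proof}

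\subsection{Diamonds}

The bounds in~\cite{CS} are $\lg(2r+3)\leq\BR_2^2(\diamondsuit_r)\leq2\lceil\log_{3/2}(4r-1)\rceil$, and the method there is limited to two colors. The following is asymptotically sharp as $r\to\infty$ for every fixed $t$. It uses the classical Erd\H os--Szekeres coloring and pigeonhole argument for monotone paths.

\begin{theorem}\label{thm:diamonds}
For $t\geq1$ and $r\geq2$,
\[
2^{t-1}\lceil\lg(r+2)\rceil\leq\BR^2_t(\diamondsuit_r)\leq2^{t-1}\big(\lg r+O(t+\lg\lg r)\big).
\]
\end{theorem}

\begin{proof}
\textit{Lower bound.} Let $g=\lceil\lg(r+2)\rceil$ and $N=2^{t-1}g-1$. Split the levels of $B_N$ into blocks of $g$ consecutive levels, numbered $0,\dots,2^{t-1}-1$ from the bottom. Give pairs inside a block color $t$. Color a pair from different blocks by the most significant of the $t-1$ binary positions in which the block numbers differ.

No increasing path with two edges is monochromatic in a color less than $t$, since its middle block would need both digits in that position. A diamond in color $t$ would lie in one block, and hence in an interval with at most $2^{g-1}<r+2$ elements.

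\textit{Upper bound.} Let $g$ be the least integer with $\binom{2g}g\geq t(2^t+1)^3r$, so that $2g=\lg r+O(t+\lg\lg r)$. Let $N=2^tg$ and fix a $t$-coloring. For $0\leq a\leq2^t$, let $x_a$ be the set of size $ag$ on a uniformly random full chain.

Record at each $x_b$ the set of colors of the edges $x_ax_b$ with $a<b$. Two indices $b<c$ have the same record. The color of $x_bx_c$ then also appears on some $x_ax_b$ with $a<b$. It follows that, for some fixed $a<b<c$ and some fixed color, both $x_ax_b$ and $x_bx_c$ have that color with probability at least $1/(t(2^t+1)^3)$.

Fix $x_a$ and $x_c$ so that the conditional probability is at least as large. The set $x_b$ is now uniform among $\binom{(c-a)g}{(b-a)g}\geq\binom{2g}g$ choices, so at least $r$ choices give that color on both edges. Together with $x_a$ and $x_c$, they form a monochromatic $\diamondsuit_r$.
\end{proof}

\section{Future Work}\label{sec:future}

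Corollary~\ref{cor:main} does not determine the order of growth of $\BR^1_t(B_d)$, and we prove no new lower bound for it. The saving of $\ln d$ comes from the range of degrees that hypercontractivity controls in Proposition~\ref{prop:regular}. The loss of $\ln\ln d$ comes from the number of sequences $(Y_j)$ in Proposition~\ref{prop:schedules}. We expect that a polynomial saving, if there is one, would require the fixed coordinates of a slab to depend on $X$.

\begin{question}
Is there an $\varepsilon>0$ such that $\BR^1_2(B_d)=O(d^{2-\varepsilon})$?
\end{question}

Our embedding can map incomparable sets to comparable ones, so it says nothing about the induced problem of~\cite{AWa,LT,GHM}.

\begin{question}
Does Theorem~\ref{thm:main} hold for families with no induced copy of $B_d$?
\end{question}

Finally, the proof of Theorem~\ref{thm:height} relies on degeneracy, and we do not know what should replace it for hypergraphs.

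\begin{question}
For $k\geq3$, is $\BR_t^k(G)=O_{k,t,h}(\lg\CR_t^k(G))$ for all $k$-uniform pographs $G$ of height at most $h$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. In \emph{Proc. 19th STOC}, pages 132--140, 1987.

\bibitem{AWa} M.~Axenovich and S.~Walzer. Boolean lattices: Ramsey properties and embeddings. \emph{Order}, 34:287--298, 2017.

\bibitem{AWi} M.~Axenovich and C.~Winter. Diagonal poset Ramsey numbers. arXiv:2402.13423.

\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES}, 90:5--43, 1999.

\bibitem{CS} C.~Cox and D.~Stolee. Ramsey numbers for partially-ordered sets. \emph{Order}, 35:557--579, 2018. arXiv:1512.05261.

\bibitem{DIIM} M.~Datar, N.~Immorlica, P.~Indyk, and V.~Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{Proc. 20th SoCG}, pages 253--262, 2004.

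\bibitem{FS} J.~Fox and B.~Sudakov. Two remarks on the Burr--Erd\H os conjecture. \emph{European J. Combin.}, 30:1630--1645, 2009.

\bibitem{GHM} K.~Gajdzica, J.~Hodor, and P.~Micek. Diagonal Boolean Ramsey numbers are superlinear. arXiv:2611.37436.

\bibitem{GL} J.~R. Griggs and W.-T. Li. The partition method for poset-free families. \emph{J. Comb. Optim.}, 25:587--596, 2013.

\bibitem{GMT} D.~Gr\'osz, A.~Methuku, and C.~Tompkins. An improvement of the general bound on the largest family of subsets avoiding a subposet. arXiv:1408.5783.

\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, pages 68--80, 1988.

\bibitem{KMOW} G.~O.~H. Katona, Y.~Mao, K.~Ozeki, and Z.~Wang. Ramsey numbers for partially-ordered sets. arXiv:2512.14638.

\bibitem{KT} H.~A. Kierstead and W.~T. Trotter. A Ramsey theoretic problem for finite ordered sets. \emph{Discrete Math.}, 63:217--223, 1987.

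\bibitem{KS} A.~Kostochka and B.~Sudakov. On Ramsey numbers of sparse graphs. \emph{Combin. Probab. Comput.}, 12:627--641, 2003.

\bibitem{Lee} C.~Lee. Ramsey numbers of degenerate graphs. \emph{Ann. of Math.}, 185:791--829, 2017.

\bibitem{LT} L.~Lu and J.~C. Thompson. Poset Ramsey numbers for Boolean lattices. \emph{Order}, 39:171--185, 2022.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
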